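\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Quantum propagation for Berezin-Toeplitz operators with rough symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles and Le Floch computed the leading term of the kernel of the propagator of a smooth Berezin-Toeplitz operator on the graph of the Hamiltonian flow. We prove that their formula holds almost everywhere as soon as the Hamiltonian vector field has bounded variation, with integrable dependence on time. The flow is then Ambrosio's flow, and the singular part of the Hessian contributes to both the amplitude and the phase. For $C^2$ Hamiltonians the convergence is uniform. We obtain the optimal remainder in every H\"older class between $C^2$ and $C^{3,1}$, where the remainder of the smooth theory is recovered. The formula fails for a Hamiltonian which is $C^{1,\alpha}$ for every $\alpha<1$.
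\end{abstract}

\section{Introduction}

In the semiclassical limit, a coherent state follows a classical trajectory. Its shape is governed by the linearized flow and its phase by the action. On a compact K\"ahler manifold, this is made precise by a theorem of Charles and Le Floch \cite[Theorem 1.1]{CLF}, which gives a geometric formula for the kernel of the quantum propagator of a Berezin-Toeplitz operator with smooth symbol.

The classical flow exists for much rougher Hamiltonians. By a theorem of Ambrosio \cite{Amb}, it is enough that the Hamiltonian vector field have bounded variation. This allows creases, as in the maximum of two smooth functions, as well as Hessians with a Cantor part. The vector field may then be discontinuous and unbounded. The semiclassical results available in this generality describe the limiting density in phase space, which retains neither the shape nor the phase of the state.

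We show here that shape and phase can be computed in the whole of Ambrosio's class, along almost every trajectory. We also determine how the remainder improves with the regularity of the symbol.

\subsection{Berezin-Toeplitz operators with rough symbols}

Let $L$ and $L'$ be Hermitian holomorphic line bundles over a compact complex manifold $M$ of dimension $n$. Suppose that $L$ has curvature $\frac1i\omega$, with $\omega$ a K\"ahler form. We write $j$ for the complex structure, and use the metric $\omega(\cdot,j\cdot)$ and the measure $\mu=\omega^n/n!$. Let $\Pi_k$ be the orthogonal projector onto $\Hilb_k=H^0(M,L^k\otimes L')$. Its kernel is smooth, so $T_k(f)=\Pi_kf:\Hilb_k\to\Hilb_k$ is defined for every $f\in L^1(M)$.

We work on a compact time interval, normalized to be $[0,1]$, and consider
\[ T_{k,t}=T_k(H_t+k^{-1}G_t), \]
where $H$ and $G$ are Borel functions on $[0,1]\times M$ and $H$ is real. Our hypothesis is that the distributional Hessian $\nabla^2H_t$ is a measure and that
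\begin{equation}\label{BV}
\int_0^1\Bigl(\|H_t\|_{W^{1,1}}+|\nabla^2H_t|(M)+\|G_t\|_{L^1}+\|\operatorname{Im}G_t\|_{L^\infty}\Bigr)dt<\infty .
\end{equation}

\subsection{The quantum propagator}

The propagator is the absolutely continuous solution of
\[ \partial_tU_{k,t}+ikT_{k,t}U_{k,t}=0,\qquad U_{k,0}=\operatorname{id}. \]
By the bound on $\operatorname{Im}G$, the operators $U_{k,t}^{\pm1}$ are uniformly bounded. We regard the kernel $U_{k,t}(y,x)$ as a map from $(L^k\otimes L')_x$ to $(L^k\otimes L')_y$.

\subsubsection*{The flow and its prequantum lift}

Define $X_t$ by $\omega(X_t,\cdot)+dH_t=0$, and fix a Borel representative. By Ambrosio's theorem \cite{Amb,AC}, there is an essentially unique Borel map $(t,x)\mapsto\phi_t(x)$ with the following two properties.
\begin{itemize}
\item[-] For almost every $x$, $t\mapsto\phi_t(x)$ is an absolutely continuous integral curve of $X$ starting at $x$.
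\item[-] Each $\phi_t$ preserves $\mu$ and is invertible up to null sets.
\end{itemize}
The theorem is usually stated in Euclidean space. It rests on the renormalization property, which is local and hence holds on $M$ by using Darboux charts. Only the two properties above will be used.

Let $\mathcal T_t^L(x)$ and $\mathcal T_t^{L'}(x)$ denote parallel transport along the trajectory of $x$. The prequantum lift is $\phi_t^L(x)=\exp\bigl(-i\int_0^tH_r(\phi_r(x))\,dr\bigr)\mathcal T^L_t(x)$.

\subsubsection*{The Hessian along a trajectory}

Choose a parallel unitary frame $e_t:\R^{2n}\to T_{\phi_t(x)}M$ and set $\kappa_t=\exp_{\phi_t(x)}\circ\, e_t$. The measure $\nabla^2H_t$ cannot be evaluated on a curve, so we average it over small balls $B_r\subset\R^{2n}$:
\begin{equation}\label{defA}
A_x=\lim_{r\to0}\ \frac{D^2(H_t\circ\kappa_t)(B_r)}{|B_r|}\,dt .
\end{equation}
This is a weak limit of measures on $[0,1]$ with values in symmetric matrices. We will prove that for almost every $x$ it exists, has no atom at $0$, and has only atoms of rank one. If each $H_t$ is in $W^{2,1}$, then $A_x=\nabla^2H_t(\phi_t(x))\,dt$.

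The linearized flow and the integral of the subprincipal symbol are now defined by
\begin{equation}\label{defW}
W_t=\operatorname{id}+\int_{(0,t]}jA_x(dr)\,W_{r-},\qquad
\Theta_t(x)=\int_0^tG_r(\phi_r(x))\,dr+\tfrac14\tr A_x([0,t]).
\end{equation}
The matrix $W_t$ is symplectic. Let $W_t^{1,0}$ be its complex linear part and put $\rho_t(x)=(\det_\C W_t^{1,0})^{-1}$. We choose the square root $\rho_t^{1/2}$ which equals $1$ at $t=0$, is right continuous with left limits, and satisfies $\operatorname{Re}(\rho_t^{1/2}/\rho_{t-}^{1/2})>0$.

For smooth symbols, $\rho_t$ is the function of \cite{CLF}, written in a parallel frame. Likewise $\Theta_t$ is the integral of the subprincipal symbol $G+\frac12\Delta H$ of \cite{CLF}, because the holomorphic Laplacian is $\Delta=\frac12\tr\nabla^2$.

\subsubsection*{The result}

\begin{thm}\label{main}
Assume \eqref{BV}. For almost every $x\in M$, the limit \eqref{defA} exists, and for every $t\in[0,1]$ which is not an atom of $A_x$,
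\begin{equation}\label{formula}
U_{k,t}(\phi_t(x),x)=\Bigl(\frac k{2\pi}\Bigr)^n\rho_t(x)^{\frac12}\,e^{-i\Theta_t(x)}\,\bigl[\phi_t^L(x)\bigr]^{\otimes k}\otimes\mathcal T_t^{L'}(x)+o(k^n),
\end{equation}
whereas $U_{k,t}(y,x)=o(k^n)$ for $y\ne\phi_t(x)$.

For each fixed $t$ and almost every $x$, the time $t$ is not an atom of $A_x$, and $e_tW_te_0^{-1}$ is the approximate differential of $\phi_t$ at $x$.
\end{thm}

The complete result, Theorem \ref{norm}, describes in norm the evolution of any state localized at scale $k^{-1/2}$ around $x$.

\subsection{Remainder estimates}

For $\beta=l+\theta$ with $l\geq0$ an integer and $0<\theta\le1$, write $\Lip^\beta=C^{l,\theta}(M)$. Thus $\Lip^2=C^{1,1}$ and $\Lip^4=C^{3,1}$. The notation $H\in L^1E$ means that $\int_0^1\|H_t\|_E\,dt<\infty$.

\begin{thm}\label{rates}
The following estimates are uniform in $x,y\in M$ and $t\in[0,1]$.
\begin{enumerate}
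\item If $H\in L^1C^{1,1}$ and $G\in L^1L^\infty$, then for every $N$,
\[ |U_{k,t}(y,x)|\le C_Nk^n\bigl(1+\sqrt k\,\dist(y,\phi_t(x))\bigr)^{-N}. \]
\item If $H\in L^1C^2$ and $G\in L^1C^0$, then \eqref{formula} holds everywhere.
\item If $H\in L^1\Lip^{2+\alpha}$ and $G\in L^1\Lip^\alpha$ with $0<\alpha\le2$, the remainder in \eqref{formula} is $\bigo(k^{n-\alpha/2})$. The constant depends on $H$ and $G$ only through these norms.
\end{enumerate}
\end{thm}

Assertions 1 and 3 with $\alpha=2$ contain \cite[Theorem 1.1]{CLF}, since the uniformity of the constants allows $G$ to depend on $k$. The next statement shows in which sense these results are sharp.

\begin{prop}\label{sharp}
There are autonomous examples, with $G=0$, of each of the following.
\begin{enumerate}
\item For any $M$ and $0<\alpha\le2$, a Hamiltonian in $\Lip^{2+\alpha}$ and a point at which the remainder in \eqref{formula} is not $o(k^{n-\alpha/2})$ for any $t>0$.
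\item A Hamiltonian in $C^{1,1}$ and a point $x$ at which $k^{-n}|U_{k,t}(\phi_t(x),x)|$ has no limit for any $t>0$.
\item A Hamiltonian in $\bigcap_{\alpha<1}C^{1,\alpha}$, with unique trajectories, such that for every $t>0$, $k^{-n}|U_{k,t}(\phi_t(x),x)|\to0$ in measure.
\end{enumerate}
\end{prop}

\subsection{Discussion}

The singular part of the Hessian is visible in \eqref{formula}. Suppose that $n=1$ and that $H=|w_1|-w_2$ in a flat chart. A trajectory crossing the crease $w_1=0$ sees a vanishing Hessian at all times but one. At that time $A_x$ has the atom $\operatorname{diag}(2,0)$, and the factor $\rho_t^{1/2}e^{-i\Theta_t}$ jumps from $1$ to $(1+i)^{-1/2}e^{-i/2}$.

For the proof, we follow a trajectory and magnify by $\sqrt k$. This gives a Schr\"odinger equation in Bargmann space, whose symbol $h_k$ is a second order difference quotient of $H$. For a $C^2$ Hamiltonian, $h_k$ is nearly quadratic. Under \eqref{BV} this is false, as the example shows: only the time integrals of $h_k$ become quadratic. To prove that they do, we differentiate the measure $\nabla^2H_t\,dt$ along tubes around trajectories.

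Convergence of the time integrals does not by itself give convergence of the propagators, because $h_k$ may concentrate at one instant, and time ordering could then matter. Here we use Alberti's rank one theorem \cite{Alb}. Near such an instant, $h_k$ essentially depends on a single linear form, and the corresponding Toeplitz operators commute.

\subsection{Comparison with earlier results}

Besides \cite{CLF}, the kernel of the Toeplitz propagator is studied in \cite{BPU,ZZ,Ioos}, always for smooth symbols. Toeplitz operators with $C^l$ symbols are treated in \cite{BMMP,CP}, which concern their kernels, norms and products. In Euclidean space, the approximation of wave packets by the quadratic part of the Hamiltonian is classical \cite{Hag,CR}, and our proof of assertions 2 and 3 of Theorem \ref{rates} follows that scheme. Assertion 1 is a K\"ahler analogue of the phase space kernel bounds of Tataru \cite{Tat}.

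The closest result at the regularity \eqref{BV} is that of Ambrosio, Figalli, Friesecke, Giannoulis and Paul \cite{AFFGP}; see also \cite{FLP}. For Schr\"odinger operators whose force is bounded and of bounded variation, with possible Coulomb terms, they prove that Wigner transforms converge weakly, in the mean over initial data, to measures transported by the flow. Theorem \ref{norm} gives, in the Toeplitz setting, convergence of the state itself in norm, for almost every initial point. We know of no earlier result of this kind for general Sobolev or $BV$ vector fields.

On the classical side, approximate differentiability of the flow is proved in \cite{ALM,CDL} for $W^{1,p}$ vector fields with $p>1$. For $BV$ vector fields, Bianchini and De Nitti \cite{BDN} proved differentiability in measure. The linear equation in \eqref{defW}, driven by a disintegration of $DX$ along trajectories, is theirs. We need pointwise statements, so we prove the required classical facts directly. They are qualitative, with no constants controlled by the norms in \eqref{BV} alone. The proof borrows three ideas: anisotropic norms from \cite{Bou,Amb}, flux estimates through tubes from \cite{BB}, and coverings by cylinders following a flow from \cite{Yang}.

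\subsection{Outline of the paper}

In Section \ref{s:local} we write the Schr\"odinger equation in a frame moving along a trajectory. In Section \ref{s:meta} we pass to the limit in this equation. Theorems \ref{main} and \ref{rates} are deduced in Section \ref{s:prop}. The measure theoretic input, Theorem \ref{blow}, is proved separately in Section \ref{s:blow}. The examples of Proposition \ref{sharp} are in the Appendix.

\section{Propagation of localized states}\label{s:local}

This section does not use the bound on the Hessian in \eqref{BV}. From now on $d=2n$, $\e=k^{-1/2}$ and $\langle w\rangle=(1+|w|^2)^{1/2}$.

\subsection{The Bargmann model}

Identify $w=(w',w'')\in\R^d$ with $z=(w'+iw'')/\sqrt2\in\C^n$, and set $\omega(w,u)=jw\cdot u$. The Bargmann space $\cB\subset L^2(\R^d)$ is the common kernel of the operators $\partial_{\bar z_l}+z_l/2$. Its orthogonal projector has kernel
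\[ P(w,u)=(2\pi)^{-n}\exp\bigl(-\tfrac14|w-u|^2-\tfrac i2\omega(w,u)\bigr), \]
and $v_u=(2\pi)^{n/2}P(\cdot,u)$ is a unit vector.

Let $\cS$ be the space of Schwartz functions in $\cB$. Let $\mathcal F$ be the space of functions $f$ with $\langle w\rangle^Nf\in L^1$ for all $N$. Then $P:\mathcal F\to\cS$ is continuous. Consequently, if
\[ \|h\|_*:=\int|h(w)|\langle w\rangle^{-d-5}dw<\infty, \]
the operator $T(h)v=P(hv)$ acts continuously on $\cS$, with bounds proportional to $\|h\|_*$.

\subsection{Localized states}

A \emph{frame} $p$ at $y\in M$ consists of a unitary map $e:\R^d\to T_yM$ and unit vectors of $L_y$ and $L'_y$. It determines the chart $\kappa_p=\exp_y\circ\, e$ and, by radial parallel transport, a unit section $\sigma_p$ of $L^k\otimes L'$ near $y$.

We use the off-diagonal expansion of the Bergman kernel of Dai, Liu and Ma \cite{DLM}, in the form of \cite[Theorems 4.1.21 and 4.2.1, Remark 4.1.26]{MM}. There are $r_0>0$ and $N_0$ such that, in the trivialization $\sigma_p$, for $\e|w|,\e|u|\le2r_0$ and every $N$,
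\begin{multline}\label{berg}
\e^d\,\Pi_k\bigl(\kappa_p(\e w),\kappa_p(\e u)\bigr)\operatorname{Jac}\kappa_p(\e u)\\
=\bigl(1+\e^2Q_p(w,u)\bigr)P(w,u)+\bigo\bigl(\e^3\langle u\rangle^{N_0}\langle w-u\rangle^{-N}\bigr)
\end{multline}
uniformly in $p$. Here $Q_p$ is an even polynomial with bounded degree and coefficients. Away from the diagonal, $\Pi_k=\bigo(k^{-\infty})$. Let $P_p$ be the operator with kernel $Q_pP$. It maps $\mathcal F$ to Schwartz functions and preserves parity.

For a section $s$, we write $s=\bigo_y(a)$ if
\[ |s(y')|\le C_N\,a\,\e^{-n}\langle\dist(y,y')/\e\rangle^{-N}\quad\text{for all }N. \]
This implies $\|s\|=\bigo(a)$. When $s$ depends linearly on an element of $\mathcal F$ or $\cS$, it is understood that $C_N$ is bounded by a seminorm of that element. Since $|\Pi_k(y,y')|\le C_N\e^{-d}\langle\dist(y,y')/\e\rangle^{-N}$, we have
\begin{equation}\label{smooth}
\Pi_ks=\bigo_y(a)\quad\text{if}\quad\e^{-n}\int_M|s|\,\langle\dist(y,\cdot)/\e\rangle^Nd\mu\le C_Na\ \text{ for all }N.
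\end{equation}

Fix $\chi\in C_c^\infty(B_{r_0})$ equal to $1$ near $0$, and define
\[ (\iota_pf)(\kappa_p(\e w))=\e^{-n}\chi(\e w)f(w)\,\sigma_p,\qquad I_p=\Pi_k\iota_p . \]
The maps $I_p:\cB\to\Hilb_k$ are uniformly bounded. The coherent state attached to $p$ is $c_p=(k/2\pi)^{-n/2}\,\Pi_k(\cdot,y)\sigma_p(y)$.

\begin{lm}\label{transplant}
For $f\in\mathcal F$ and $v,v'\in\cS$,
\begin{gather*}
I_pf=\iota_p(Pf+\e^2P_pf)+\bigo_y(\e^3)=I_p(Pf+\e^2P_pf)+\bigo_y(\e^3),\\
c_p=I_pv_0+\bigo_y(\e^2),\qquad\langle I_pv,I_pv'\rangle=\langle v,v'\rangle+\bigo(\e^2).
\end{gather*}
\end{lm}

\begin{proof}
At distance at most $2r_0$ from $y$, integrate \eqref{berg} against $\chi(\e u)f(u)$, and remove or insert the cutoffs using $|1-\chi(\e u)|\le C\e^3|u|^3$. Farther away, $I_pf=\bigo(k^{-\infty})$. This gives the first equality. The second follows by applying $\Pi_k$ and \eqref{smooth}. The last two follow from the first, from \eqref{berg} with $u=0$, and from $\operatorname{Jac}\kappa_p(\zeta)=1+\bigo(|\zeta|^2)$.
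\end{proof}

\subsection{The equation in a moving frame}

Let $\gamma$ be an integral curve of $X$ such that
\[ b(t)=\bigl(|X_t|+|H_t|+|G_t|\bigr)(\gamma(t))+\|H_t\|_{L^1}+\|G_t\|_{L^1} \]
is integrable. Since $\phi_t$ preserves $\mu$, this holds for almost every trajectory. Let $p(t)$ be a parallel frame along $\gamma$, with chart $\kappa_t$, and set
\[ I_t=\exp\Bigl(-i\int_0^t(kH_r+G_r)(\gamma(r))\,dr\Bigr)I_{p(t)} . \]
For $\e|w|\le r_0$, define
\begin{align*}
h_k(t,w)&=\e^{-2}\bigl(H_t(\kappa_t(\e w))-H_t(\gamma(t))-\e\,d_{\gamma(t)}H_t(e_tw)\bigr),\\
g_k(t,w)&=G_t(\kappa_t(\e w))-G_t(\gamma(t)),
\end{align*}
and extend both functions by zero.

\begin{prop}\label{moving}
There are operators $R_t:\cS\to\cS$, independent of $k$, reversing parity, and with bounds proportional to $b(t)$, such that for $v\in\cS$ and almost every $t$,
\[ (\partial_t+ikT_{k,t})I_tv=I_t\bigl(iT(h_k+g_k)v+\e R_tv\bigr)+\bigo_{\gamma(t)}\bigl(\e^2(b+\|h_k+g_k\|_*)\bigr). \]
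\end{prop}

\begin{proof}
Write $y=\gamma(t)$, $p=p(t)$, $X=e_t^{-1}\dot\gamma(t)$ and $\ell(w)=\omega(w,X)=d_yH_t(e_tw)$.

We first differentiate $\iota_pv$ at a fixed point $y'$. Let $\zeta(t)=\kappa_t^{-1}(y')$ and $c(s,t)=\kappa_t(s\zeta(t))$. The Jacobi field $Y=\partial_tc$ equals $\dot\gamma$ at $s=0$ and vanishes at $s=1$. So in a parallel frame, $Y=(1-s)X+\bigo(|\zeta|^2|X|)$ in $C^1([0,1])$. Hence
\[ \dot\zeta=\nabla_sY(0)=-X+\bigo(|\zeta|^2|X|). \]
If $\sigma$ is the radially parallel frame of $L$, then $\nabla_s\nabla_t\sigma=-i\omega(\partial_sc,Y)\sigma$, and $\nabla_t\sigma=0$ at $s=0$. Since $\omega$ is parallel,
\[ \dot\sigma(y')=\bigl(-\tfrac i2\omega(\zeta,X)+\bigo(|\zeta|^3|X|)\bigr)\sigma(y'). \]
In the same way, the frame of $L'$ has logarithmic derivative $\bigo(|\zeta||X|)$. These three remainders are smooth in $(p,\zeta)$ and linear in $X$. Putting $\zeta=\e w$ and taking their leading Taylor terms, we get
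\begin{equation}\label{diota}
\partial_t\iota_pv=\iota_p\bigl(-\e^{-1}(\partial_X+\tfrac i2\ell)v+\e D_tv\bigr)+\bigo_y(\e^2|X|).
\end{equation}
Here $D_t$ is the sum of a vector field with homogeneous quadratic coefficients, a cubic form and a linear form. So it reverses parity.

Next let $F=k(H_t-H_t(y))+G_t-G_t(y)$. For $\e|w|\le r_0$ we have $F(\kappa_t(\e w))=\e^{-1}\ell+h_k+g_k$. By Lemma \ref{transplant}, $I_pv=\iota_p(v+\e^2P_pv)+s$ with $s=\bigo_y(\e^3)$. By \eqref{smooth},
\[ \Pi_k(Fs)=\bigo_y(\e^2b+\e^3\|h_k+g_k\|_*), \]
the points at distance more than $r_0$ contributing $\bigo(\e^\infty)b$. Together with \eqref{diota}, this shows that, up to the stated remainder,
\[ (\partial_t+i\Pi_kF)I_pv=I_p\bigl(-\e^{-1}\nabla_Xv+i(h_k+g_k)v+\e(D_t+i\ell P_p)v\bigr), \]
where $\nabla_X=\partial_X-\frac i2\ell$. The operator $\nabla_X$ is a linear combination of the $\partial_{\bar z_l}+z_l/2$ and their adjoints, so $P\nabla_Xv=0$. Lemma \ref{transplant} now gives the result with $R_t=P(D_t+i\ell P_p-P_p\nabla_X)$.
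\end{proof}

Set $\Psi_k(t)=U_{k,t}^{-1}I_t$. These maps from $\cB$ to $\Hilb_k$ are uniformly bounded. If $v(t)$ is an absolutely continuous path in a bounded subset of $\cS$, Proposition \ref{moving} gives, in norm,
\begin{equation}\label{duh}
\frac d{dt}\bigl(\Psi_kv\bigr)=\Psi_k\bigl(\dot v+iT(h_k+g_k)v+\e R_tv\bigr)+\bigo\bigl(\e^2(b+\|h_k+g_k\|_*)\bigr).
\end{equation}

\section{Metaplectic limit}\label{s:meta}

\subsection{Two solvable models}

We recall some facts on the Bargmann and metaplectic representations \cite[Chapters 1, 2, 4]{Fol}. For a real symmetric matrix $a$, let $q_a(w)=\frac12aw\cdot w$. Then $T(q_a)$ is the Weyl quantization of $q_a+\frac14\tr a$. So if $a(s)$ is integrable, the equation $i\dot v=T(q_{a(s)})v$ has a unitary propagator $\cM_s$, equal up to a phase to the metaplectic operator of the solution of $\dot W=jaW$, $W_0=\operatorname{id}$. It preserves parity and acts on $\cS$ with bounds depending only on $\int|a|$. Moreover
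\begin{equation}\label{gauss}
\begin{gathered}
\langle\cM_sv_0,v_0\rangle=({\det}_\C W_s^{1,0})^{-\frac12}\,e^{-\frac i4\int_0^s\tr a},\\
|\cM_sv_u|(w)=|\cM_sv_0|(w-W_su),
\end{gathered}
\end{equation}
where the square root is continuous, and $|\cM_sv_0|$ is a centered Gaussian.

Let us check the first formula in our conventions. Write $q_a=\frac12z\cdot\bar Bz+\bar z\cdot Cz+\frac12\bar z\cdot B\bar z$, so that $\tr C=\frac12\tr a$, and $W_sz=Ez+F\bar z$. The function $c\,e^{z\cdot\Gamma z/2}v_0$ is a solution when
\[ i\dot\Gamma=\bar B+\Gamma C+\bar C\Gamma+\Gamma B\Gamma,\qquad i\dot c/c=\tr C+\tfrac12\tr B\Gamma . \]
Hamilton's equation $\dot z=i(Cz+B\bar z)$ shows that $\Gamma=\bar FE^{-1}$ solves the first equation and that $\frac d{ds}\log\det E=i\tr(C+B\Gamma)$. This gives the value of $c$ in \eqref{gauss}.

Now let $A$ be a finite measure on $[0,1]$ with values in symmetric matrices, with no atom at $0$ and only atoms of rank one. Put $s(t)=t+|A|([0,t])$. Let $\mathcal A(s)$ be the Lipschitz function which equals $A([0,t])$ at $s(t)$ and is affine on the gaps. Apply the above to $a=\mathcal A'$ and evaluate at $s(t)$. We denote the results by $\cM_t$ and $W_t$. At an atom,
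\[ \cM_t=e^{-iT(q_{A\{t\}})}\cM_{t-}. \]
Since $(jA\{t\})^2=0$, the matrix $W$ is affine on the corresponding gap, and $W_t$ solves \eqref{defW}. Since the atom has rank one, $\det_\C W^{1,0}$ is also affine there. It does not vanish, so its argument varies by less than $\pi$. Thus the square root in \eqref{gauss} is the one chosen in the introduction.

The second model is a real symbol $h$ depending only on $w_1=\xi\cdot w$, for a unit vector $\xi$. A Bargmann transform identifies $\cB$ with $L^2(\R^n)$, $\cS$ with the Schwartz space, $v_0$ with $\pi^{-n/4}e^{-|s|^2/2}$, and $T(h)$ with multiplication by
\begin{equation}\label{ridge}
\tilde h(s_1)=\pi^{-\frac12}\int_\R h(s_1-u)e^{-u^2}du .
\end{equation}
We have $|\tilde h^{(l)}(s_1)|\le C_l\|h\|_*\langle s_1\rangle^6$ for all $l$. So for fixed $\xi$ these operators commute, and $e^{-iT(h)}$ is unitary and acts on $\cS$ with bounds polynomial in $\|h\|_*$.

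\subsection{Convergence of the propagators}

\begin{dfn}\label{conv}
Let $A$ be as above. We say that $(h_k)$ \emph{converges to} $A$ if:
\begin{enumerate}
\item[(a)] $\int_0^1\int_{B_R}|h_k|\,dw\,dt\le CR^{d+2}$ for all $R>0$ and all $k$;
\item[(b)] on each compact set, $D_w^2h_k\,dt$ is a finite measure for $k$ large, and for all $\zeta\in\R^d$,
\[ D_w^2h_k\,dt\to A\otimes dw,\qquad|D_w\partial_\zeta h_k|\,dt\to|A\zeta|\otimes dw \]
against test functions in $C_c([0,1]\times\R^d)$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{limit}
Assume that $(h_k)$ converges to $A$ and that $\int_0^1\|g_k\|_*dt\to0$. If $t$ is not an atom of $A$, then $\|U_{k,t}I_0v-I_t\cM_tv\|\to0$ for every $v\in\cB$.
\end{prop}

\begin{proof}
The hypotheses persist on $[0,t]$, so we may take $t=1$. By density we may take $v\in\cS$. By (a), the measures $\|h_k\|_*dt$ have bounded mass. It suffices to argue along subsequences, so we assume that they converge weakly, and we call $\tau$ the sum of their limit and $|A|$. By \eqref{duh}, uniformly for paths $u(t)$ in a bounded subset of $\cS$,
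\begin{equation}\label{int}
\Psi_k(t_2)u(t_2)-\Psi_k(t_1)u(t_1)=\int_{t_1}^{t_2}\Psi_k\bigl(\dot u+iT(h_k)u\bigr)dt+o(1).
\end{equation}
Call $J=[t_1,t_2]$ \emph{admissible} if its endpoints other than $0$ and $1$ are not atoms of $\tau$. With $v(t)=\cM_tv$, set
\[ E(J)=\limsup_k\|\Psi_k(t_2)v(t_2)-\Psi_k(t_1)v(t_1)\| . \]
We must show that $E([0,1])=0$.

\emph{Step 1: for admissible $J$, $\int_Jh_k\,dt\to q_{A(J)}$ in the norm $\|\cdot\|_*$.} These functions are bounded in $L^1_{\rm loc}$ and their Hessians have locally bounded mass, so they are precompact in $L^1_{\rm loc}$. By (b), any limit is $q_{A(J)}$ plus an affine function. The latter vanishes, by (a) with $R\to0$. Finally, (a) bounds the contribution of $\{|w|>R\}$ to the norm by $CR^{-3}$.

\emph{Step 2: for admissible $J$, $E(J)\le C\tau(J)^2$.} Apply \eqref{int} to the constant path $v(t_2)$. In the integrand, replace $\Psi_k(t)$ by $\Psi_k(t_1)$, using \eqref{int} on $[t_1,t]$ for the constant path $T(h_k(t))v(t_2)$. With Step 1 this gives
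\[ \Psi_k(t_2)v(t_2)=\Psi_k(t_1)\bigl(1+iT(q_{A(J)})\bigr)v(t_2)+\bigo(\tau(J)^2)+o(1). \]
Iterating the equation of $\cM$ in the same way gives $(1+iT(q_{A(J)}))v(t_2)=v(t_1)+\bigo(\tau(J)^2)$.

\emph{Step 3: $E(J)\to0$ as $J$ shrinks to a point $t_0$ through admissible neighborhoods.} Choose orthonormal coordinates such that $A\{t_0\}$ annihilates the last $d-1$ basis vectors. Let $Q=[-R,R]^d$ with $R\geq1$. For $|w_1|\le R$, let $\bar h_k(t,w_1)$ be the mean of $h_k(t,w_1,\cdot)$ over $[-R,R]^{d-1}$, and set $\bar h_k=0$ for $|w_1|>R$.

By (a), the complement of $Q$ contributes at most $CR^{-3}$ to $\int\|h_k\|_*dt$. It contributes at most $CR^{-6}R^{1-d}R^{d+2}=CR^{-3}$ to $\int\|\bar h_k\|_*dt$. On $Q$ we use Poincar\'e's inequality twice:
\[ \int_Q|h_k-\bar h_k|\le C_R\sum_{l\ge2}\int_Q|\partial_lh_k|
\le\sum_{l\ge2}\Bigl(C_{r,R}|D\partial_lh_k|(Q)+C_R\Bigl|\int\theta_r\,\partial_lh_k\Bigr|\Bigr), \]
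where $\theta_r$ is a standard mollifier supported in $B_r$, $r<1$. After an integration by parts, (a) bounds the time integral of the last term by $C_Rr$. By (b), the upper limit of $\int_J|D\partial_lh_k|(Q)\,dt$ tends to $0$ as $J$ shrinks. Letting $r\to0$, we get
\begin{equation}\label{nearridge}
\limsup_{J\downarrow t_0}\ \limsup_k\int_J\|h_k-\bar h_k\|_*\,dt\le CR^{-3}.
\end{equation}
The path $u_k(t)=\exp\bigl(-iT(\int_{t_1}^t\bar h_k)\bigr)v(t_1)$ solves $i\dot u_k=T(\bar h_k)u_k$. For $J$ small and $k$ large, it lies in a bounded subset of $\cS$ independent of $R$. By \eqref{int},
\[ \|\Psi_k(t_2)u_k(t_2)-\Psi_k(t_1)v(t_1)\|\le C\int_J\|h_k-\bar h_k\|_*dt+o(1). \]
By Duhamel's formula and Step 1, $\|u_k(t_2)-e^{-iT(q_{A(J)})}v(t_1)\|$ satisfies the same bound. Finally $e^{-iT(q_{A(J)})}v(t_1)-v(t_2)\to0$ as $J$ shrinks, by the definition of $\cM_t$. Step 3 follows from \eqref{nearridge} by letting $R\to\infty$.

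To conclude, fix $\delta>0$. Surround the finitely many atoms of $\tau$ of mass at least $\delta$ by disjoint admissible intervals with $\sum E(J)\le\delta$. Cut the rest of $[0,1]$ into admissible intervals with $\tau(J)\le\delta$. Then $E([0,1])\le\delta+C\delta\,\tau([0,1])$.
\end{proof}

\section{The quantum propagator}\label{s:prop}

\subsection{Vector fields of bounded variation}

The following statement is purely classical. It is proved in Section \ref{s:blow}.

\begin{thm}\label{blow}
Assume \eqref{BV}. For almost every $x$, the limit \eqref{defA} exists, has no atom at $0$, and has only atoms of rank one. Along the trajectory of $x$, the sequence $(h_k)$ converges to $A_x$ and $\int_0^1\|g_k\|_*dt\to0$. For each fixed $t$, $A_x\{t\}=0$ for almost every $x$.
\end{thm}

Combined with Proposition \ref{limit}, it gives the propagation of localized states.

\begin{thm}\label{norm}
Assume \eqref{BV}. For almost every $x$, every $t$ which is not an atom of $A_x$, and every $v\in\cB$,
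\[ \|U_{k,t}I_0v-I_t\cM_tv\|\to0, \]
where $\cM_t$ is associated with $A_x$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The map $U_{k,t}(\phi_t(x),x)$ is parallel transport multiplied by
\begin{equation}\label{kernel}
(k/2\pi)^n\,\langle U_{k,t}c_{p(0)},c_{p(t)}\rangle .
\end{equation}
By Lemma \ref{transplant} and Theorem \ref{norm}, this scalar product equals
\[ e^{-i\int_0^t(kH_r+G_r)(\phi_r(x))dr}\,\langle\cM_tv_0,v_0\rangle+o(1). \]
With \eqref{gauss}, this is \eqref{formula}. The estimate at $y\ne\phi_t(x)$ follows in the same way, since $I_t\cM_tv_0=\bigo_{\phi_t(x)}(1)$.

It remains to identify $W_t$, for fixed $t$. Let $Y_k(x')$ be the set where $|U_{k,t}(\cdot,x')|$ is maximal. By \eqref{berg}, the coherent state at $\kappa_0(\e u)$ is $I_0v_u+o(1)$ up to a phase, uniformly for $|u|\le1$. These $v_u$ form a compact set, so Theorem \ref{norm} applies to them uniformly. Also $\e^n\|\psi\|_\infty\le C\|\psi\|$ on $\Hilb_k$. By the second formula of \eqref{gauss}, for almost every $x$,
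\begin{equation}\label{maxima}
\sup_{|u|\le1}\ \sup_{y\in Y_k(\kappa_0(\e u))}\dist\bigl(y,\kappa_t(\e W_tu)\bigr)=o(\e).
\end{equation}
In particular, taking $u=0$, $Y_k(x')$ is within $o(\e)$ of $\phi_t(x')$ for almost every $x'$. By Egorov's theorem this is uniform on a set $K$ whose complement has arbitrarily small measure. For $x,x'\in K$, apply \eqref{maxima} with the largest $k$ such that $\e\ge\dist(x,x')$. We find that $\phi_t|_K$ is differentiable at almost every $x\in K$, with differential $e_tW_te_0^{-1}$.
\end{proof}

\subsection{Uniform estimates}

\begin{proof}[Proof of Theorem \ref{rates}]
In each case, let $\beta(t)$ be the sum of the norms of $H_t$ and $G_t$ in the spaces considered. The maps $\phi_t$ are uniformly bi-Lipschitz, and $b+\|h_k\|_*+\|g_k\|_*\le C\beta$ along every trajectory (for a representative of $G$ with $|G_t|\le\beta(t)$).

1. Let $\psi_t=U_{k,t}c_p$ with $p$ a frame at $x$, and
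\[ \mathcal N(t)=\sup_y\ \e^n|\psi_t(y)|\,\langle\dist(y,\phi_t(x))/\e\rangle^N . \]
Then $\mathcal N(0)\le C$. If $s=\bigo_{\phi_t(x')}(a)$, the bi-Lipschitz property gives
\[ |\langle\psi_t,s\rangle|\le Ca\,\mathcal N(t)\langle\dist(x,x')/\e\rangle^{-N}. \]
Let $I'_t$ be associated with the trajectory of $x'$ and with $\bar G$ in place of $G$. Then
\[ \partial_t\langle\psi_t,I'_tv_0\rangle=\langle\psi_t,(\partial_t+ikT_{k,t}^*)I'_tv_0\rangle, \]
and the last section is $\bigo_{\phi_t(x')}(\beta(t))$ by Proposition \ref{moving}. The coherent state at $\phi_t(x')$ differs from a bounded multiple of $I_t'v_0$ by $\bigo_{\phi_t(x')}(\e^2)$. Taking the supremum over $x'$, we obtain
\[ \mathcal N(t)\le C+C\int_0^t\beta\,\mathcal N+C\e^2\mathcal N(t). \]
Gronwall's lemma concludes for $k$ large, and the remaining $k$ are trivial.

2. Here $A_x=a(t)\,dt$, where $a(t)$ is the Hessian at $\phi_t(x)$. By Taylor's formula and dominated convergence, $\int_0^1\|h_k+g_k-q_{a(t)}\|_*dt\to0$ uniformly in $x$. Apply \eqref{duh} to $\cM_tv_0$ and use \eqref{kernel}.

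3. Taylor's formula now gives
\[ \|h_k+g_k-q_{a(t)}-\e f_t\|_*\le C\e^\alpha\beta(t), \]
where $f_t$ is an odd polynomial of degree at most three with coefficients $\bigo(\beta(t))$, and $f_t=0$ if $\alpha\le1$. Set
\[ u(t)=-\cM_t\int_0^t\cM_r^{-1}\bigl(iT(f_r)+R_r\bigr)\cM_rv_0\,dr . \]
This path is bounded in $\cS$. In \eqref{duh} for $\cM_tv_0+\e u(t)$, the terms of order $\e$ cancel. Hence
\[ U_{k,t}I_0v_0=I_t\bigl(\cM_tv_0+\e u(t)\bigr)+\bigo(\e^\alpha). \]
Since $u(t)$ is odd, it is orthogonal to $v_0$. Lemma \ref{transplant} and \eqref{kernel} give the result.
\end{proof}

\section{Proof of Theorem \ref{blow}}\label{s:blow}

Put $Z=[0,1]\times M$ and $\Phi(t,x)=(t,\phi_t(x))$. We discard a null set of initial points, so that for the remaining $x$ and almost every $t$, $\phi_t(x)$ is a Lebesgue point of $H_t$ and $X_t$. If $0$ is a Lebesgue point of $u\in BV(B_r)$, then \cite[Lemma 3.81]{AFP}
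\begin{equation}\label{poinc}
\int_{B_r}|u-u(0)|\le r\int_0^1s^{-d}\,|Du|(B_{sr})\,ds .
\end{equation}

Alberti's theorem \cite{Alb} says that the singular part of the derivative of a $BV$ map has a density of rank one with respect to its total variation. Since Hessians are symmetric, the singular part of $\nabla^2H_t\,dt$ is therefore
\[ S\nu,\qquad S=\pm\,\xi\otimes\xi, \]
where $\nu$ is a finite positive measure on $Z$ and $\xi$ is a Borel field of unit covectors. In a volume preserving chart, the singular part of $DX:=DX_t\,dt$ is $\pm(\eta\otimes\xi)\nu$, where $\eta=j\xi^\sharp$. Note that $\xi(\eta)=0$.

\subsection{Covering by tubes}

In this subsection and the next, the constants $C$ depend only on $d$.

A \emph{cell} is a product $J\times O$, where $J$ is a compact interval and $O$ is a relatively compact open subset of a chart in which $\mu$ is Lebesgue measure. In a cell, we use the Euclidean norm of the chart. Let $\Omega$ be the set of $x$ with $\phi_J(x)\subset O$, and $r(x)$ the distance from $\phi_J(x)$ to $\partial O$. For $x\in\Omega$, $r<r(x)$ and a finite positive measure $\lambda$ on the cell, set
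\[ \cC(x,r)=\{(t,y):t\in J,\ |y-\phi_t(x)|<r\},\qquad m_r\lambda(x)=r^{-d}\lambda(\cC(x,r)). \]
Let $V(x,r)$ be the set of $x'\in M$ such that $\Phi(t,x')\in\cC(x,r)$ for some $t$.

\begin{lm}\label{cover}
\begin{enumerate}
\item If $2r<r(x)$, then
\[ \mu(V(x,r))\le Cr^d\Bigl(1+\int_0^1m_{2sr}|DX|(x)\,ds\Bigr). \]
\item Let $E\subset\Omega$ be measurable. Suppose that each $x\in E$ has a radius $r_x<r(x)/3$ with $\mu(V(x,3r_x))\le\Lambda\,\lambda(\cC(x,r_x))$. Then $\mu(E)\le\Lambda\,\lambda\bigl(\bigcup_{x\in E}\cC(x,r_x)\bigr)$.
\end{enumerate}
\end{lm}

\begin{proof}
1. Let $\psi\geq0$ be $r^{-1}$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$. Consider $t\mapsto\psi(\phi_t(x')-\phi_t(x))$, extended by zero when $\phi_t(x')\notin O$. If $x'\in V(x,r)$, its initial value plus its variation on $J$ is at least $1$. Integrating in $x'$ and using the invariance of $\mu$,
\[ \mu(V(x,r))\le|B_{2r}|+\frac1r\int_J\int_{B_{2r}}|X_t(\phi_t(x)+w)-X_t(\phi_t(x))|\,dw\,dt . \]
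Now apply \eqref{poinc}.

2. As in Vitali's lemma, treat the radii by decreasing dyadic generations, and at each generation extend the selected family to a maximal disjoint one. We get countably many disjoint tubes $\cC(x_i,r_i)$ such that each $\cC(x,r_x)$ meets one of them with $r_x\le2r_i$. At a time where they meet, $|\phi_t(x)-\phi_t(x_i)|<3r_i$. So $E\subset\bigcup V(x_i,3r_i)$, and we sum over $i$.
\end{proof}

\begin{lm}\label{weak}
Suppose that $|DX|\le|J|^{-1}dt\,dy+\lambda$ on the cell. For $0<\delta<1$,
\[ \mu\bigl\{x\in\Omega:\ \limsup_{r\to0}m_r\lambda(x)>\delta\bigr\}\le C\delta^{-1}\lambda(J\times O). \]
\end{lm}

\begin{proof}
By invariance of $\mu$, the integral of $m_r\lambda$ over $\{r(x)>r\}$ is at most $|B_1|\lambda(J\times O)$. Summing over dyadic $r$ with weights $r^{1/2}$, we see that $r^{1/2}m_r\lambda(x)$ is bounded as $r\to0$, for almost every $x$.

Fix such an $x$ in the set to be estimated. Write $m_r=m_r\lambda(x)$, $\bar r=r(x)/2$ and $\varpi(s)=\min(s,1/s)^{1/2}$. Take a small $r'$ with $m_{r'}>\delta$, and choose $r\le\bar r$ such that
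\[ \varpi(r/r')\,m_r\ge\tfrac12\sup_{0<s\le\bar r}\varpi(s/r')\,m_s . \]
The supremum is finite and larger than $\delta$. If $r'$ is small enough, then $6r<\bar r$, because $m_s$ is bounded on $[\bar r/6,\bar r]$. Furthermore
\[ m_r>\delta/2,\qquad m_s\le2m_r/\varpi(s/r)\quad\text{for }s\le\bar r. \]
Since $1/\varpi$ is integrable at $0$, the first part of Lemma \ref{cover} gives
\[ \mu(V(x,3r))\le Cr^d(1+m_r)\le C\delta^{-1}\lambda(\cC(x,r)). \]
The second part concludes.
\end{proof}

\subsection{Regular sets}

\begin{dfn}
A compact set $K\subset M$ is \emph{$\delta$-regular} if $\Phi$ is continuous on $[0,1]\times K$ and the following holds. There are $r_1>0$ and finitely many cells, whose intervals form a subdivision of $[0,1]$, such that in each of them $K\subset\Omega$ and
\[ r(x)>r_1,\qquad m_r|DX|(x)\le\delta\qquad(x\in K,\ 0<r\le r_1). \]
\end{dfn}

\begin{lm}
For each $\delta\in(0,1)$, countably many $\delta$-regular sets cover almost all of $M$.
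\end{lm}

\begin{proof}
We first choose charts in which the singular part of $DX$ is small. Let $R\ge1$. By Lusin's theorem there is a continuous covector field $\xi'$ on $Z$, with $|\xi'|\le1$, equal to $\xi$ outside a set of $\nu$-measure at most $R^{-2}$. Consider the continuous metric $|w|_R^2=|w|^2+R^2\xi'(w)^2$. The corresponding operator norm of $\eta\otimes\xi$ is at most $2R$ everywhere. Where $\xi'=\xi$ it is at most $1/R$, because $\xi(\eta)=0$. So its integral against $\nu$ is at most $(\nu(Z)+2)/R$.

Take a finite open cover of $M$ of multiplicity at most $d+1$ by small subsets $O$ of Darboux charts, and a fine subdivision of $[0,1]$. On each resulting cell, $|\cdot|_R$ is within a factor $2$ of a constant Euclidean norm. After a linear change of chart of determinant one, this norm is a multiple of the standard one. Multiplying a norm by a constant does not change operator norms. Hence the singular parts of $|DX|$ in all these cells have total mass at most $C(\nu(Z)+2)/R$.

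Keep these charts and refine the subdivision. Put $\delta'=\delta/(2+|B_1|)$, and on each cell let
\[ \lambda=\bigl(|DX|-\delta'|J|^{-1}dt\,dy\bigr)_+ . \]
As the mesh tends to zero, the total mass of the absolutely continuous parts of these measures tends to zero. So does the measure of the set of $x$ for which some $\phi_J(x)$ lies in none of the sets $O$, since each trajectory is uniformly continuous.

Apply Lemma \ref{weak} with $\delta'$ in every cell. For a fine enough mesh, we find that outside a set of measure $C(\nu(Z)+3)/(\delta'R)$, each piece $\phi_J(x)$ lies in a cell where $\limsup m_r|DX|(x)<\delta$. Sort these points according to the cells used and to an admissible $r_1$ of the form $1/l$. By Lusin's theorem for the map $x\mapsto\phi_\cdot(x)\in C([0,1],M)$, each class is, up to a null set, a countable union of $\delta$-regular sets. Finally let $R\to\infty$.
\end{proof}

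\begin{lm}\label{rigid}
There is $C_0$, depending only on $d$, with the following property. Let $K$ be $\delta$-regular with $C_0\delta\le\frac12$, and let $x,x'\in K$. In one of the cells of $K$, put $w(t)=\phi_t(x')-\phi_t(x)$. If $s,t\in J$ and $|w(s)|<r_1/4$, then
\[ |w(t)-w(s)|\le C_0\delta\,|w(s)|. \]
In particular, $\Phi$ is injective on $[0,1]\times K$.
\end{lm}

\begin{proof}
Let $2|w(s)|<r\le r_1/2$. As long as $|w|\le r$, comparing both velocities with the values of $X_t$ on $B(\phi_t(x),r)$ gives
\[ |\dot w|\le\frac1{|B_r|}\sum_{y\in\{\phi_t(x),\phi_t(x')\}}\int_{B(y,2r)}|X_t-X_t(y)| . \]
By \eqref{poinc}, the integral over $J$ of the right-hand side is at most $C_0\delta r/2\le r/4$. So $|w|$ never reaches $r$, and $|w(t)-w(s)|\le C_0\delta r/2$. Let $r$ decrease to $2|w(s)|$. If $w$ vanishes at some time, it vanishes on $J$, then on the neighboring intervals, and so on until $t=0$.
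\end{proof}

From now on, all regular sets satisfy $C_0\delta\le\frac12$.

\begin{lm}\label{leb}
Let $K$ be a regular set and $J\times O$ one of its cells.
\begin{enumerate}
\item If $E\subset K$ is Borel and $\lambda(\Phi(J\times E))=0$, then $m_r\lambda\to0$ almost everywhere on $E$.
\item If $f\in L^1(J\times O)$, then for almost every $x\in K$,
\[ r^{-d}\int_{\cC(x,r)}|f(t,y)-f(t,\phi_t(x))|\,dt\,dy\to0 . \]
\end{enumerate}
\end{lm}

\begin{proof}
On $K$ we have $\mu(V(x,3r))\le Cr^d$ for small $r$. Let $E'\subset K$ be a compact set on which $\limsup m_r\lambda>c$. The second part of Lemma \ref{cover} applies with arbitrarily small radii. Since $\Phi(J\times E')$ is compact, it gives
\begin{equation}\label{weak2}
\mu(E')\le Cc^{-1}\lambda(\Phi(J\times E')).
\end{equation}
This proves 1. Assertion 2 is clear for $f\in C_c(J\times O)$. In general, subtract such a function, leaving $f'$ of small $L^1$ norm. The upper limit in 2 is then at most $\limsup m_r|f'|(x)+|B_1|\int_J|f'(t,\phi_t(x))|dt$. By \eqref{weak2} and the invariance of $\mu$, this exceeds $2c$ on a set of measure at most $C\|f'\|_{L^1}/c$.
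\end{proof}

\subsection{The singular part along trajectories}

Fix a countable family of regular sets which, for each small $\delta$ of the form $1/l$, contains a cover of almost all of $M$ by $\delta$-regular sets. Let $K$ be one of them. Since $\Phi$ is a homeomorphism from $[0,1]\times K$ onto its image, we can pull $\nu$ back to $[0,1]\times K$. Take the Lebesgue decomposition of the marginal on $K$ and disintegrate. The pulled back measure becomes the sum of $\alpha_x(dt)\,\mu(dx)$ and a measure carried by $[0,1]\times K_0$, with $\mu(K_0)=0$.

Two regular sets give the same $\alpha_x$ almost everywhere on their intersection, so $\alpha_x$ is a finite measure defined for almost every $x\in M$. Since $\nu(\{t\}\times M)=0$, for each $t$ we have $\alpha_x\{t\}=0$ almost everywhere. Moreover $\nu$ is carried by a set of zero volume, in which almost every trajectory spends no time. So $\alpha_x$ is singular with respect to $dt$.

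For a Euclidean norm and $0\le\theta\in C_c(\R^d)$, let $\theta^+(w)$ and $\theta^-(w)$ be the maximum and minimum of $\theta$ on the closed ball of center $w$ and radius $C_0\delta|w|$. These functions are continuous and compactly supported. They do not change if the norm is multiplied by a constant.

\begin{lm}\label{sandwich}
Let $K$ be $\delta$-regular, $J\times O$ one of its cells, and $f\ge0$ a bounded Borel function on $Z$. Put $F(x)=\int_Jf(t,\phi_t(x))\,\alpha_x(dt)$. For almost every $x\in K$ and all $0\le\theta\in C_c(\R^d)$, as $\e\to0$,
\[ F(x)\int\theta^-+o(1)\le\e^{-d}\int_{J\times O}\theta\Bigl(\frac{y-\phi_t(x)}\e\Bigr)f\,d\nu\le F(x)\int\theta^++o(1). \]
\end{lm}

\begin{proof}
The positive measure $\nu-\Phi_*(\alpha_{x'}(dt)\,\mu|_K(dx'))$ vanishes on $\Phi(J\times(K\setminus K_0))$. By Lemma \ref{leb}, it contributes $o(1)$. What remains of the middle term is
\[ \e^{-d}\int_K\int_J\theta(w(t)/\e)\,f(t,\phi_t(x'))\,\alpha_{x'}(dt)\,\mu(dx'), \]
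with $w(t)=\phi_t(x')-\phi_t(x)$. Fix $s\in J$. By Lemma \ref{rigid}, for $\e$ small,
\[ \theta^-(w(s)/\e)\le\theta(w(t)/\e)\le\theta^+(w(s)/\e). \]
Indeed, if $|w(s)|\ge r_1/4$, then $|w(t)|\ge r_1/8$ and all three terms vanish. Now make the measure preserving change of variable $y'=\phi_s(x')$. The claim follows whenever $\phi_s(x)$ is a Lebesgue point of $(1_KF)\circ\phi_s^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
We let $\e\to0$ through real values and write $h_\e,g_\e$. We use Lemma \ref{sandwich} for countably many $f$: a dense set of nonnegative continuous functions of $t$, and the functions $|S-S'|$, with $S'$ in a dense set of continuous symmetric tensor fields on $Z$. We use the second part of Lemma \ref{leb} for $G$, for $|dH|$, and for the density of the absolutely continuous part of $\nabla^2H$. Fix $x$ outside all the corresponding null sets, and such that $\alpha_x$ charges no endpoint of any of our intervals $J$.

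Let $a(t)$, $S(t)$, $S'(t)$ and $\xi(t)$ be the values at $(t,\phi_t(x))$, in the frame $e_t$, of that density and of $S,S',\xi$. We will show that
\begin{equation}\label{Aalpha}
A_x=a(t)\,dt+S(t)\,\alpha_x(dt).
\end{equation}
The assertions about atoms follow from this formula.

\emph{Step 1: bounds.} We have $|D^2(H_t\circ\kappa_t)|\le C\kappa_t^*(|\nabla^2H_t|+|dH_t|)$ on $B_{r_0}$. By Lemmas \ref{leb} and \ref{sandwich} for small radii, and by \eqref{BV} for the others,
\[ \int_0^1|D^2h_\e|(B_R)\,dt\le CR^d\qquad(\e R<r_0). \]
Both $h_\e$ and $Dh_\e$ have Lebesgue value $0$ at the origin. Applying \eqref{poinc} to $Dh_\e$ and then to $h_\e$ gives condition (a) of Definition \ref{conv}. Similarly, $\int_0^1\int_{B_R}|g_\e|$ is at most $CR^d$, and tends to $0$ for fixed $R$. So $\int_0^1\|g_\e\|_*dt\to0$.

\emph{Step 2: limits of the rescaled measures.} Let $\nu_\e$ be the image of $\e^{-d}\nu$, restricted to a neighborhood of the trajectory, by $(t,y)\mapsto(t,\kappa_t^{-1}(y)/\e)$. In a cell,
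\[ \kappa_t(\e w)=\phi_t(x)+\e\,e_tw+\bigo(\e^2|w|^2), \]
where $e_t$ is continuous and volume preserving. By Lemma \ref{sandwich}, the $\nu_\e$ are locally bounded. Consider any sequence along which they converge to a measure $\bar\nu$. By the same lemma, the time marginal of $\bar\nu$ on a compact set is at most a multiple of $\alpha_x$. So $\bar\nu=\alpha_x(dt)\,\bar\nu_t(dw)$.

Using a countable dense set of $\theta$ in the lemma, we also get the following. For $\alpha_x$-almost every $t$ and for arbitrarily small $\delta$, there is a Euclidean norm on $\R^d$, depending on $t$ and $\delta$, for which
\begin{equation}\label{unif}
\int\theta^-dw\le\int\theta\,d\bar\nu_t\le\int\theta^+dw\qquad\text{for all }0\le\theta\in C_c(\R^d).
\end{equation}

In normal coordinates $\zeta$, the Euclidean and Riemannian Hessians of $H_t$ differ by $\bigo(|\zeta||dH_t|)$. By Lemmas \ref{leb} and \ref{sandwich}, the mass on $[0,1]\times B_R$ of
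\[ D^2h_\e\,dt-a(t)\,dt\,dw-S'(t)\,\nu_\e \]
therefore has upper limit at most $C_R\int|S(t)-S'(t)|\,\alpha_x(dt)$. This can be made arbitrarily small by the choice of $S'$. Since $\nu_\e$ is singular, we deduce that along our sequence, for all $\zeta\in\R^d$,
\begin{equation}\label{hess}
\begin{aligned}
D^2h_\e\,dt&\to a(t)\,dt\,dw+S(t)\,\bar\nu,\\
|D\partial_\zeta h_\e|\,dt&\to|a(t)\zeta|\,dt\,dw+|S(t)\zeta|\,\bar\nu .
\end{aligned}
\end{equation}

\emph{Step 3: $\bar\nu_t$ is Lebesgue measure.} A limit of Hessians has symmetric derivatives. So \eqref{hess} gives $(\xi_i(t)\partial_l-\xi_l(t)\partial_i)\bar\nu_t=0$ for all $i,l$ and $\alpha_x$-almost every $t$. Hence $\bar\nu_t=\varrho(\xi(t)\cdot w)\,dw$ for a positive distribution $\varrho$ on $\R$.

Given $\delta$, rescale the norm in \eqref{unif} so that $\xi(t)$ has norm one. Take orthonormal coordinates $(w_1,\hat w)$ for this norm, with $w_1=\xi(t)\cdot w$. Apply \eqref{unif} to $\theta=\theta_1(w_1)\theta_2(\hat w)$, where $\theta_1,\theta_2\geq0$ are fixed smooth compactly supported functions and $\int\theta_2=1$. The Jacobian of these coordinates is a common factor of the three terms. We obtain
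\[ \Bigl|\langle\varrho,\theta_1\rangle-\int\theta_1\Bigr|\le C\delta, \]
where $C$ depends only on $d,\theta_1,\theta_2$. Since $\varrho$ does not depend on $\delta$, we get $\varrho=1$.

Thus $\bar\nu=\alpha_x\otimes dw$ for every convergent sequence, and \eqref{hess} holds as $\e\to0$. Because $\alpha_x$ is singular with respect to $dt$, this is condition (b) for the measure on the right of \eqref{Aalpha}. The limits of the total variations do not charge $[0,1]\times\partial B_1$. So we may test \eqref{hess} against $1_{B_1}(w)$ times a continuous function of $t$. This shows that the limit \eqref{defA} exists and is given by \eqref{Aalpha}.
\end{proof}

\appendix
\section{Appendix: explicit examples}

We prove Proposition \ref{sharp}.

1. Let $H=\dist(x,\cdot)^{2+\alpha}$ near $x$, with $H$ smooth elsewhere. Then $x$ is fixed and $A_x=0$, so the main term of \eqref{formula} is the real number $(k/2\pi)^n$. By Lemma \ref{transplant}, $\|kT_k(H)c_p\|=\bigo(\e^\alpha)$ and
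\[ k\langle T_k(H)c_p,c_p\rangle\sim c\,\e^\alpha,\qquad c=\int|w|^{2+\alpha}|v_0|^2dw>0 . \]
Since $|e^{-is}-1+is|\le s^2/2$, it follows that $\operatorname{Im}\langle U_{k,t}c_p,c_p\rangle\sim-ct\e^\alpha$. By \eqref{kernel}, the remainder is not $o(k^{n-\alpha/2})$.

For the other two examples, let $M=(\R/2\pi\Z)\times(\R/\Z)$ with coordinates $(s,s')$, the flat metric and $\omega=ds\wedge ds'$. Let $H$ be a $C^1$ function of $s$. The trajectories are unique, and $\phi_t(s,s')=(s,s'+tH'(s))$. Up to $\bigo(\e^3)$ in the norm $\|\cdot\|_*$, the symbol $h_k$ is the function of one variable
\[ h(w_1)=\e^{-2}\bigl(H(s+\e w_1)-H(s)-\e w_1H'(s)\bigr). \]
In both examples $\|h\|_*=\bigo(\log k)$. So the seminorms of $e^{-itT(h)}v_0$ grow at most like powers of $\log k$, and the error terms in \eqref{duh} for this path tend to zero. By \eqref{ridge} and \eqref{kernel},
\begin{equation}\label{torus}
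\frac{2\pi}k\,|U_{k,t}(\phi_t(x),x)|=\frac1{\sqrt\pi}\Bigl|\int_\R e^{-it\tilde h(u)-u^2}du\Bigr|+o(1).
\end{equation}

2. Let $H(s)=s^2\sin\log\log(1/|s|)$ near $0$, with $H$ smooth elsewhere. Then $H\in C^{1,1}$. At $s=0$, dominated convergence gives $\|h-a_kw_1^2\|_*\to0$, where $a_k=\sin\log\log\sqrt k$. So \eqref{torus} equals $(1+t^2a_k^2)^{-1/4}+o(1)$, which has no limit for $t>0$.

3. Let $H(s)=\sum_{l\ge0}4^{-l}\cos(2^ls)$. This function is $C^{1,\alpha}$ for every $\alpha<1$. Expand the terms with $2^l\e\le1$ to second order, and bound the others directly. This gives
\[ h(w_1)=-\tfrac12\Sigma_k(s)\,w_1^2+\bigo(\langle w_1\rangle^3),\qquad\Sigma_k(s)=\sum_{2^l\le\sqrt k}\cos(2^ls), \]
uniformly in $k$ and $s$. After the convolution \eqref{ridge}, the remainder has derivative $\bigo(\langle u\rangle^3)$. By van der Corput's lemma, \eqref{torus} is at most $C|t\Sigma_k(s)|^{-1/2}+o(1)$. By the central limit theorem for lacunary series \cite{SZ}, $\Sigma_k/\sqrt{\log k}$ converges in law to a nondegenerate Gaussian. So $|\Sigma_k|\to\infty$ in measure, and \eqref{torus} tends to $0$ in measure. \qed

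\end{document}
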